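\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb,amsthm,thmtools,enumerate}
\usepackage{hyperref,cleveref}

\providecommand{\Surj}{\mathsf{Surj}}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator*{\Ex}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Classification aggregation:\\ an elementary proof of the quantitative impossibility theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Several voters each sort $m$ objects into $n$ categories, using every category, and their votes are combined one object at a time. Filmus proved that if the outcome almost always uses every category, and no object is almost always sent to the same category, then the mechanism is close to a dictatorship (unless $m = n = 2$).

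We give a short, self-contained proof. The main step shows that a set of voters and its complement cannot both be influential. The dictator is then found by adding voters to a set one at a time.

The proof needs no regularity lemma, invariance principle or Fourier analysis. It also improves the dependence between the error parameters, from tower type to polynomial when $m > n$, and from quartic to quadratic when $m = n$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

By Arrow's theorem~\cite{Arrow}, a unanimous voting rule which ranks three or more candidates pair by pair either is a dictatorship or sometimes produces a cycle. Kalai~\cite{Kalai} and Mossel~\cite{Mossel} made this quantitative: if the rule is far from dictatorial and no pairwise outcome is nearly constant, then the probability of a cycle is bounded away from zero, however many voters there are.

Classification aggregation has a parallel history. Here each of $p$ voters assigns one of $n$ categories to each of $m$ objects, and must use all categories. Society decides on each object by looking only at the votes for that object, and it too should use all categories. Exact impossibility theorems are due to Kasher and Rubinstein~\cite{KR}, Maniquet and Mongin~\cite{MM}, and Cailloux et al.~\cite{CHOS}. Filmus~\cite{Filmus} recently proved a quantitative one, of which we give an elementary proof.

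Write $\Surj_{m,n}$ for the set of \emph{surjective} vectors in $[n]^m$, those containing every element of $[n]$. A \emph{profile} is a $p \times m$ matrix $X$ with surjective rows. Thus rows correspond to voters, and the columns $X_1,\dots,X_m$ correspond to objects. Given functions $f_1,\dots,f_m\colon [n]^p \to [n]$, we call the profile \emph{bad} if its \emph{outcome} $(f_1(X_1),\dots,f_m(X_m))$ is not surjective. The \emph{failure probability} under a distribution $\mu$ on $\Surj_{m,n}$ is
\[
 \beta = \Pr_{X \sim \mu^p}[X \text{ is bad}],
\]
where $X \sim \mu^p$ means that the rows are independent samples from $\mu$. We write $x \sim [n]^p$ for a uniformly random column.

\begin{theorem}[Main]
\label{thm:main}
Fix $m \ge n \ge 2$ with $(m,n) \neq (2,2)$. Fix a distribution $\mu$ on $\Surj_{m,n}$ which is unchanged by permuting the categories and satisfies $\mu_{\min} := \min_{w \in \Surj_{m,n}} \mu(w) > 0$.

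For each $0 < \epsilon < \epsilon_0 := \mu_{\min}/(m+1)$ there is $\delta > 0$, independent of $p$, with the following property. If $f_1,\dots,f_m\colon [n]^p \to [n]$ have failure probability $\beta \le \delta$, and
\begin{equation} \label{eq:far}
 \Pr_{x \sim [n]^p}[f_i(x) = r] < 1-\epsilon \quad \text{for all } i \in [m] \text{ and } r \in [n],
\end{equation}
then some voter $k \in [p]$ and some permutation $\pi$ of $[n]$ satisfy
\[
 \Pr_{x \sim [n]^p}[f_i(x) = \pi(x_k)] \ge 1-\epsilon \quad \text{for all } i \in [m].
\]
One can take $\delta = \Theta(\epsilon^K)$, where $K$ and the hidden constants depend only on $m,n,\mu$. If $m = n$, one can take $\delta = \epsilon^2/96$.
\end{theorem}

Apart from the explicit parameters, this is \cite[Theorem 1.1]{Filmus}. From now on $m,n,\mu$ are as in the theorem. Note that the symmetry of $\mu$ makes each column of $X \sim \mu^p$ uniformly distributed.

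\subsection{Outline of proof}
\label{sec:intro-outline}

We measure the influence of sets of voters, or \emph{coalitions}.

\begin{definition}[Influence]
\label{def:influence}
Let $x,y \sim [n]^p$ be independent. For $S \subseteq [p]$, let $x^S$ agree with $y$ on $S$ and with $x$ elsewhere; we say that $x^S$ is obtained by \emph{resampling} $S$. The \emph{influence} of $S$ on $f\colon [n]^p \to [n]$ is
\[
 \Inf_S(f) = \Pr[f(x) \neq f(x^S)].
\]
\end{definition}

The main step states that if a coalition influences one object and its complement influences another, then bad profiles are common.

\begin{lemma}[Two coalitions]
\label{lem:two}
There are constants $0 < c \le 1$ and $K \ge 1$, depending only on $m,n,\mu$, with the following property. Let $\eta > 0$, and let $f_1,\dots,f_m\colon [n]^p \to [n]$ satisfy $\Inf_{[p]}(f_h) \ge \eta$ for all $h \in [m]$. If
\[
 \Inf_U(f_i) \ge \eta \quad \text{and} \quad \Inf_V(f_j) \ge \eta
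\]
for some partition $[p] = U \sqcup V$ and some $i \neq j$, then $\beta \ge c\eta^K$. If $m = n$, one can take $c = 1/12$ and $K = 2$.
\end{lemma}

To prove it, we couple a bounded number of profiles, each distributed as $\mu^p$, so that with noticeable probability one of them is bad. We use one coupling for $m > n$ and another for $m = n$.

When $\beta$ is small, \Cref{lem:two} implies that one side of every partition has little influence on all objects. Consider the first $k$ for which $\{1,\dots,k\}$ is influential. Neither the voters before $k$ nor the voters after $k$ are influential, and so every $f_i$ is close to a function of $x_k$. This leaves the case of one voter, which is easy since the functions are non-constant.

\begin{lemma}[One voter]
\label{lem:one}
Let $g_1,\dots,g_m\colon [n] \to [n]$ be non-constant functions such that $(g_1(w_1),\dots,g_m(w_m))$ is surjective for every $w \in \Surj_{m,n}$. Then $g_1,\dots,g_m$ are all equal to the same permutation.
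\end{lemma}

\subsection{Related work}
\label{sec:related-work}

For $m > n$, the proof in~\cite{Filmus} has two parts. The first is a theorem of Alekseev and Filmus~\cite{AF}, which replaces $f_1,\dots,f_m$ by nearby functions having no bad profiles. That theorem rests on a regularity lemma and on the It Ain't Over Till It's Over theorem~\cite{MOO}, and gives a tower-type bound. The second part classifies all functions having no bad profiles, using a general reduction to one voter (since extended in~\cite{FilmusPromise}) and a counting argument based on Hall's theorem. For $m = n$, the proof uses a spectral bound and an FKN-type theorem of Alon et al.~\cite{ADFS}, and gives $\delta = \Theta(\epsilon^4)$. We assume none of these results. \Cref{lem:one} is a special case of the classification, and we prove it directly.

The argument closest to ours appears in Mossel's proof~\cite[Sections 3--4]{Mossel} of the quantitative Arrow theorem, which for three candidates corresponds to $(m,n) = (3,2)$. Barber\`a~\cite{Barbera} had shown that two voters who are pivotal for different pairs of candidates can create a cycle. Mossel used reverse hypercontractivity to show that two influential voters are often pivotal simultaneously, and then rounded to functions of one voter. On its own this loses a polynomial factor in $p$, which he removed using the invariance principle. Our coupling for $m > n$ generalizes Barber\`a's construction, and we follow Mossel both in the use of reverse hypercontractivity and in the rounding. The difference is that we work with two complementary coalitions instead of two voters, and so no dependence on $p$ arises.

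Several other ingredients are borrowed. \Cref{def:influence} and its basic properties are standard in junta testing~\cite{FKRSS}. Locating a dictator by going through the voters in order is familiar from proofs of Arrow's theorem~\cite{Geanakoplos}. Writing $\mu$ as a mixture in which some entries are occasionally free is a device from~\cite{AF}. Reverse hypercontractivity is due to Borell~\cite{Borell}; it was applied to correlated sets in~\cite{MORSS} and extended to general product spaces in~\cite{MOS}. We need only a crude form of it, which we prove.

\subsection*{Paper organization}
\Cref{sec:tools} contains two general lemmas on product spaces. \Cref{sec:classification} deduces \Cref{thm:main} from \Cref{lem:two,lem:one}, and then proves these two lemmas. \Cref{sec:discussion} contains some final remarks.

\section{Influences and correlated events}
\label{sec:tools}

We begin with the properties of influence that we need.

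\begin{lemma}
\label{lem:influence}
Let $f\colon [n]^p \to [n]$.
\begin{enumerate}[(a)]
\item If $S$ and $T$ are disjoint then $\Inf_{S \cup T}(f) \le \Inf_S(f) + \Inf_T(f)$.
\item $\Inf_{[p]}(f) \ge 1 - \max_r \Pr[f(x) = r]$.
\item For each $k \in [p]$ there is $g\colon [n] \to [n]$ such that $\Pr[f(x) \neq g(x_k)] \le \Inf_{[p] \setminus \{k\}}(f)$.
\item Let $t$ be a positive integer, and let $R \subseteq [p]$ contain each voter independently with probability $1/t$. Then $\Ex[\Inf_{S \cap R}(f)] \ge \Inf_S(f)/t$ for every $S \subseteq [p]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $f(x) \neq f(x^{S \cup T})$ then $f(x) \neq f(x^S)$ or $f(x^S) \neq f(x^{S \cup T})$, and the pair $(x^S,x^{S \cup T})$ is distributed like $(x,x^T)$.

(b) We have $1 - \Inf_{[p]}(f) = \sum_r \Pr[f(x) = r]^2 \le \max_r \Pr[f(x) = r]$.

(c) For fixed $y$, the value $f(x^{[p] \setminus \{k\}})$ is a function of $x_k$. Choose the $y$ which minimizes the probability that this value differs from $f(x)$.

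(d) Put each voter independently into a uniformly random one of $t$ sets $R_1,\dots,R_t$. Each of these is distributed like $R$, and $\Inf_S(f) \le \sum_q \Inf_{S \cap R_q}(f)$ by (a). Now take expectations.
\end{proof}

The second lemma is a weak form of reverse hypercontractivity~\cite{MOS}. It is used only when $m > n$.

\begin{lemma}
\label{lem:reverse}
Let $Z$ be a random $p \times \ell$ matrix with independent rows. Suppose that for each $k$, the $k$'th row takes values in a finite product set $\Omega_{k,1} \times \dots \times \Omega_{k,\ell}$, and equals each element of this set with probability at least $\alpha > 0$. For $h \in [\ell]$, let $E_h$ be an event depending only on the $h$'th column. Then
\[
 \Pr[E_1 \cap \dots \cap E_\ell] \ge \bigl(\Pr[E_1] \cdots \Pr[E_\ell]\bigr)^D,
\]
where $D = C^{\ell-1}$ and $C = \lceil 2/\alpha \rceil + 1$.
\end{lemma}
\begin{proof}
The hypothesis on $Z$ is preserved by deleting a column, and by merging several columns into one. Hence the general case follows by induction from the case $\ell = 2$, applied to $E_1 \cap \dots \cap E_{\ell-1}$ and $E_\ell$.

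For $\ell = 2$, we show more generally that any non-negative functions $F$ of the first column and $G$ of the second column satisfy
\begin{equation} \label{eq:reverse}
 \Ex[(FG)^C] \ge (\Ex[F] \Ex[G])^C.
\end{equation}

Suppose first that $p = 1$. We may assume that the right-hand side is positive, and then scale so that $\Ex[F] = \Ex[G] = 1$. Let $H = FG$, and let $1+s$ be the larger of $\max F$ and $\max G$. Both maxima are at least~$1$, and they are attained simultaneously with probability at least $\alpha$. Thus $s \ge 0$ and $\Pr[H \ge 1+s] \ge \alpha$. Also, taking expectations in $(1+s-F)(1+s-G) \ge 0$ gives $\Ex[H] \ge 1-s^2$.

By Bernoulli's inequality, $H^C \ge 1 + C(H-1)$. When $H \ge 1+s$, the binomial theorem allows us to add $\binom{C}{2}s^2$ to this lower bound. Since $\alpha(C-1) \ge 2$, we get
\[
 \Ex[H^C] \ge 1 - Cs^2 + \alpha \binom{C}{2} s^2 \ge 1.
\]

For $p > 1$, let $\bar F,\bar G$ be the conditional expectations of $F,G$ given the last row. Since the rows are independent, $\bar F$ depends only on $Z_{p,1}$, and $\bar G$ only on $Z_{p,2}$. Applying \eqref{eq:reverse} inductively to the first $p-1$ rows, and then to the last row, we obtain
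\[
 \Ex[(FG)^C] \ge \Ex[(\bar F \bar G)^C] \ge (\Ex[F] \Ex[G])^C. \qedhere
\]
\end{proof}

\section{Classification aggregation}
\label{sec:classification}

We first derive the main theorem from the two lemmas stated in \Cref{sec:intro-outline}.

\begin{proof}[Proof of \Cref{thm:main}]
Let $\eta = \epsilon/2$ and $\delta = c\eta^K/2$, where $c,K$ come from \Cref{lem:two}. Note that $\delta \le \epsilon$. By \eqref{eq:far} and \Cref{lem:influence}(b), we have $\Inf_{[p]}(f_i) > 2\eta$ for all $i$. Call a coalition $S$ \emph{weak} if $\Inf_S(f_i) < \eta$ for all $i$.

In every partition $[p] = U \sqcup V$, one of the sides is weak. Indeed, by \Cref{lem:influence}(a), the sets
\[
 A = \{i : \Inf_U(f_i) \ge \eta\} \quad \text{and} \quad B = \{j : \Inf_V(f_j) \ge \eta\}
\]
cover $[m]$. If both were non-empty then, since $m \ge 2$, we could choose distinct $i \in A$ and $j \in B$. \Cref{lem:two} would then give $\beta \ge c\eta^K > \delta$.

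The empty coalition is weak, and $[p]$ is not. Let $k$ be minimal such that $\{1,\dots,k\}$ is not weak. Then $\{1,\dots,k-1\}$ is weak by minimality, and $\{k+1,\dots,p\}$ is weak by the preceding paragraph. \Cref{lem:influence}(a,c) provides functions $g_1,\dots,g_m\colon [n] \to [n]$ such that
\[
 \Pr_{x \sim [n]^p}[f_i(x) \neq g_i(x_k)] \le \Inf_{[p] \setminus \{k\}}(f_i) < 2\eta = \epsilon.
\]
By \eqref{eq:far}, no $g_i$ is constant. If $w$ is the $k$'th row of $X \sim \mu^p$, then a union bound gives
\[
 \Pr[(g_1(w_1),\dots,g_m(w_m)) \text{ is not surjective}] \le \delta + m\epsilon \le (m+1)\epsilon < \mu_{\min}.
\]
Every $w \in \Surj_{m,n}$ has probability at least $\mu_{\min}$, so this event never happens. By \Cref{lem:one}, the $g_i$ are all equal to the same permutation $\pi$.
\end{proof}

\subsection{One voter}
\label{sec:one}

\begin{proof}[Proof of \Cref{lem:one}]
If $n$ of the objects receive $n$ different inputs, then their outputs cover $[n]$. Otherwise these outputs miss some category $r$. Since no $g_h$ is constant, we can give every remaining object an input whose output is not $r$, and this contradicts the hypothesis.

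Let $i \neq j$ and $a \in [n]$, and choose $b$ such that $g_i(b) \neq g_i(a)$. Give the $n-2$ inputs other than $a,b$ to $n-2$ objects other than $i,j$. Whether $i,j$ receive $a,b$ or $b,a$, their outputs must be the two categories not output by these $n-2$ objects. Therefore
\[
 \{g_i(a),g_j(b)\} = \{g_i(b),g_j(a)\},
\]
which forces $g_i(a) = g_j(a)$. Thus the functions coincide. The common function is onto, and so it is a permutation.
\end{proof}

\subsection{Two coalitions (\texorpdfstring{$m > n$}{m > n})}
\label{sec:two-surj}

We use the last $n-1$ objects to make all rows surjective. Their outputs miss some category, and we offer each of the other objects two columns, in the hope that one of the two avoids that category.

\begin{proof}[Proof of \Cref{lem:two} when $m > n$]
Renumber the objects so that $i = 1$ and $j = 2$. Let $\ell = m-n+1 \ge 2$ and $t = \lceil 1/\mu_{\min} \rceil \ge 2$.

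\smallskip
\textbf{The coupling.}
For $a \in \{1,2\}$, let $\lambda_a$ be the distribution of the following surjective vector $w$: the entries $w_1,\dots,w_\ell$ are independent and uniform, and the last $n-1$ entries list $[n] \setminus \{w_a\}$ in increasing order. Since $t\mu_{\min} \ge 1$, we can write
\[
 \mu = \tfrac1t \lambda_a + \bigl(1 - \tfrac1t\bigr) \nu_a
\]
for some distribution $\nu_a$ on $\Surj_{m,n}$. Each of the first $\ell$ entries is uniform under both $\mu$ and $\lambda_a$, and hence also under $\nu_a$.

Define the \emph{anchor} of voter $k$ to be $a(k) = 2$ if $k \in U$, and $a(k) = 1$ if $k \in V$. Let $R$ contain each voter independently with probability $1/t$. We construct two profiles $X,Y$, treating the rows independently:
\begin{itemize}
\item If $k \in R$, draw row $k$ of $X$ from $\lambda_{a(k)}$. Obtain row $k$ of $Y$ from it by replacing the entries in $[\ell] \setminus \{a(k)\}$ with fresh independent uniform values.
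\item If $k \notin R$, draw row $k$ of $X$ from $\nu_{a(k)}$, and copy it to $Y$.
\end{itemize}
For $h \in [\ell]$, let $E_h$ be the event $f_h(X_h) \neq f_h(Y_h)$. We bound the probability of $E = E_1 \cap \dots \cap E_\ell$ from both sides.

\smallskip
\textbf{Upper bound.}
The profiles $X,Y$ share their last $n-1$ columns. Taking each of the first $\ell$ columns from either $X$ or $Y$ produces $2^\ell$ \emph{hybrids}. In any fixed hybrid, row $k$ has distribution $\lambda_{a(k)}$ given $k \in R$, and $\nu_{a(k)}$ given $k \notin R$. Hence each hybrid is distributed as $\mu^p$.

Some category $r$ is missing from the outputs of the last $n-1$ objects. If $E$ happens then for every $h \in [\ell]$, at least one of $f_h(X_h),f_h(Y_h)$ differs from $r$, and so some hybrid is bad. Therefore
\[
 \Pr[E] \le 2^\ell \beta.
\]

\smallskip
\textbf{Lower bound.}
For $h \in [\ell]$, let $S_h = \{k : a(k) \neq h\}$. Thus $S_1 = U$, $S_2 = V$, and $S_h = [p]$ for $h \ge 3$, and in all cases $\Inf_{S_h}(f_h) \ge \eta$. Given $R$, the column $X_h$ is uniform, and $Y_h$ is obtained from it by resampling $S_h \cap R$. By \Cref{lem:influence}(d),
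\[
 \Pr[E_h] = \Ex[\Inf_{S_h \cap R}(f_h)] \ge \eta/t.
\]

Consider the $p \times \ell$ matrix with entries $Z_{k,h} = (X_{k,h},Y_{k,h})$. Its rows are independent, and $E_h$ depends only on its $h$'th column. Row $k$ takes values in the product of the sets
\[
 \Omega_{k,h} =
 \begin{cases}
  \{(r,r) : r \in [n]\} & \text{if } h = a(k), \\
  [n]^2 & \text{otherwise}.
 \end{cases}
\]
Given $k \in R$, the row is uniform on this product. Hence \Cref{lem:reverse} applies with $\alpha = 1/(tn^{2\ell})$, and gives $\Pr[E] \ge (\eta/t)^{\ell D}$, where $D$ depends only on $m,n,\mu$.

Together, the two bounds show that $\beta \ge 2^{-\ell} (\eta/t)^{\ell D}$.
\end{proof}

\subsection{Two coalitions (\texorpdfstring{$m = n$}{m = n})}
\label{sec:two-perm}

Now $n \ge 3$, and the surjective vectors are the permutations. The uniform distribution is the only distribution on them which is unchanged by permuting the categories, and so it equals $\mu$.

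Fix a partition $[p] = U \sqcup V$, and write columns as pairs $(u,v) \in [n]^U \times [n]^V$. We show that when a change in the votes of $U$ affects one object, it typically has the same effect on any object, even if the votes of $V$ are drawn anew.

\begin{lemma}
\label{lem:transfer}
Let $m = n$, and let $i,j$ be objects, possibly equal. Let $u,u' \sim [n]^U$ and $v,v' \sim [n]^V$ be independent. The following implication holds with probability at least $1 - 4\beta$:
\[
 f_i(u,v) \neq f_i(u',v) \quad \Longrightarrow \quad f_j(u,v') = f_i(u,v) \text{ and } f_j(u',v') = f_i(u',v).
\]
\end{lemma}
\begin{proof}
Let $x = (u,v)$, $x' = (u',v)$, $y = (u,v')$, $y' = (u',v')$. Define two more columns $z,z'$, treating the voters independently:
\begin{itemize}
\item If $x_k \neq x'_k$ then $k \in U$, and so $(x_k,x'_k) = (y_k,y'_k)$. Let $(z_k,z'_k)$ be this same pair.
\item If $x_k = x'_k$ then also $y_k = y'_k$. Let $z_k = z'_k$ be a uniformly random element of $[n] \setminus \{x_k,y_k\}$, which is non-empty since $n \ge 3$.
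\end{itemize}
In both cases $\{x_k,z'_k\} = \{x'_k,z_k\}$ is a set of size two, and so is $\{y_k,z'_k\} = \{y'_k,z_k\}$.

Choose an object $h \notin \{i,j\}$. Form a profile whose columns $i,h$ are $x,z'$, by filling each row with the $n-2$ unused categories in a uniformly random order. Replacing these two columns by $x',z$ gives a second profile. Each of the two profiles has independent rows, and the construction of each row treats all categories symmetrically. Hence both are distributed as $\mu^p$.

With probability at least $1-2\beta$, both outcomes are permutations. They agree outside $i,h$, and so in this case
\[
 \{f_i(x),f_h(z')\} = \{f_i(x'),f_h(z)\}.
\]
In the same way, with probability at least $1-2\beta$,
\[
 \{f_j(y),f_h(z')\} = \{f_j(y'),f_h(z)\}.
\]
Suppose that both equations hold and $f_i(x) \neq f_i(x')$. The first equation gives $f_h(z) = f_i(x)$ and $f_h(z') = f_i(x')$. These two values differ, and so the second equation gives $f_j(y) = f_h(z)$ and $f_j(y') = f_h(z')$.
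\end{proof}

\begin{proof}[Proof of \Cref{lem:two} when $m = n$]
Let $u,u',u'' \sim [n]^U$ and $v,v',v'' \sim [n]^V$ be independent. The events
\[
 f_i(u,v'') \neq f_i(u',v'') \quad \text{and} \quad f_j(u'',v) \neq f_j(u'',v')
\]
are independent, and have probabilities $\Inf_U(f_i)$ and $\Inf_V(f_j)$. Thus both happen with probability at least $\eta^2$.

We use \Cref{lem:transfer} three times. First we apply it with the objects $i,j$ to $(u,u',v'',v)$ and to $(u,u',v'',v')$. If both implications hold, then the first event gives
\[
 f_j(u,v) = f_i(u,v'') = f_j(u,v').
\]
Next we exchange the roles of $U$ and $V$, and apply it with the objects $j,j$ to $(v,v',u'',u)$. If this implication holds, then the second event gives
\[
 f_j(u,v) = f_j(u'',v) \neq f_j(u'',v') = f_j(u,v').
\]
These conclusions are incompatible. Hence whenever both events happen, one of the three implications fails, and so $\eta^2 \le 12\beta$.
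\end{proof}

\section{Discussion}
\label{sec:discussion}

Filmus~\cite{Filmus} notes that when $m > n$, the symmetry of $\mu$ can be dropped, provided that the inputs of each $f_h$ are drawn from the $h$'th marginal of $\mu$ rather than uniformly. Our proof covers this version too. Use that marginal when defining the influences on $f_h$, and whenever entry $h \le \ell$ is drawn uniformly in \Cref{sec:two-surj}. \Cref{lem:reverse} then applies with $\alpha = \mu_{\min}^{2\ell}/t$, and nothing else changes.

\medskip

Filmus also conjectures that the Alekseev--Filmus theorem, which concerns general predicates, holds with polynomial bounds. \Cref{thm:main} gives such a bound for its application to classification, but does not settle the conjecture. Our argument relies on there being a single influential voter. In particular, it does not extend as it stands to the aggregation of equivalence relations, also studied in~\cite{Filmus}, where an oligarchy can have members on both sides of a partition.

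\end{document}
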